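# Beyond the analytic Baire property: a Sard theorem for convergent power series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teyssier proved that a countable union of proper analytic subsets of $\mathbb C\{z_1,\dots,z_m\}$ has empty interior. We extend this to a strictly larger class: the discriminants obtained by eliminating finitely many unknown *functions of one variable* from an arbitrary system of analytic equations. This gives Sard and transversality theorems on $\mathbb C\{z\}$ with no Fredholm hypothesis. The result fails for unknown functions of two variables, and its size estimate is optimal. We also show that in Teyssier's theorem "countably many" can be replaced by "fewer than $2^{\aleph_0}$", because one smooth closed curve meets every proper analytic set in a finite set.

## 1. Introduction

### 1.1 Setting

Let $\mathcal O_m=\mathbb C\{z_1,\dots,z_m\}$, with $\mathcal O_0=\mathbb C$. A *germ space* $E$ is a finite product of such spaces. A *monomial* $\mathbf e\in E$ is a vector with one component $z^\alpha$ and the others zero. The space $E$ is the union of the separable Banach spaces
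$$E_r=\Big\{p=\sum p_{\mathbf e}\mathbf e:\ \|p\|_r=\sum|p_{\mathbf e}|r^{\deg\mathbf e}<\infty\Big\},\qquad r>0 .$$

We call $U\subset E$ *open* if every $U\cap E_r$ is open in $E_r$. A function $g:U\to\mathbb C$ is *analytic* if it is holomorphic on every $U\cap E_r$. A map $G$ into a locally convex space is analytic if $\varphi\circ G$ is analytic for every continuous linear form $\varphi$. Its differential at a point has *dense range* if $d(\varphi\circ G)\ne0$ there for all $\varphi\ne0$.

The inclusions $E_r\to E$ are continuous for all the locally convex topologies of [T] (sequential, factorial, inductive). So the open sets and analytic maps of [T] are open and analytic in our sense, and our results apply to all those topologies.

The *order* of $g$ at $p$ is the least $n$ such that some $\partial_{\mathbf e_1}\cdots\partial_{\mathbf e_n}g(p)$ is nonzero. Call $Z\subset E$ *locally proper* if, near each $p\in Z$, some analytic function of finite order at $p$ vanishes on $Z$.

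Every analytic set $Z\neq E$ in the sense of [T] is closed and locally proper. Indeed, by the identity theorem its interior is closed, hence empty. So at each point of $Z$ some scalar defining function has a nonzero Taylor series. Its order is finite because polynomials are dense.

### 1.2 Previous results

**The analytic Baire property.** Genzmer and Teyssier [GT] proved that countably many finite-dimensional analytic families cannot cover $\mathcal O_m$, $m\ge1$. The main theorem of Teyssier [T, Theorem A] says that an *analytically meagre* set, that is, a subset of a countable union of proper analytic sets, has empty interior. Theorem B of [T] says that finite-dimensional analytic families are analytically meagre. That paper notes that projections of analytic sets arise naturally in applications, and that no differential geometry is available to treat them.

**Sard theorems.** Smale's theorem [S] requires Fredholm differentials. Kupka [Ku] showed that Sard's theorem fails for a cubic on $\ell^2$. Yomdin [Y1, Y2] proved it for scalar functions that are well enough approximated by polynomials.

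The strongest result I know in this direction is due to Lerario, Rizzi and Tiberio. For a compact set $K$ in a real Banach space, put
$$d_n(K)=\inf_{\dim V\le n}\ \sup_{x\in K}\operatorname{dist}(x,V),\qquad \omega(K)=\limsup_n d_n(K)^{1/n}.$$
Let $\overline{\dim}$ denote upper box dimension. For a *polynomial* map $F$ of degree $d$ from a Hilbert space to $\mathbb R^m$, and $\omega(K)<1$, they prove [LRT1, Theorem A]
$$\overline{\dim}\,F(\{x\in K:\operatorname{rank}dF(x)\le\nu\})\le\nu+\frac{\log\beta_0(d,m)}{\log(1/\omega(K))}.$$
The constant depends on both $d$ and $m$. The theorem covers neither general analytic maps nor infinitely many equations.

**Uncountable unions.** Klee [Kl] constructed, in any separable Banach space, a curve meeting each closed *hyperplane* in a finite set. So fewer than $2^{\aleph_0}$ hyperplanes cannot cover the space; see [GK]. In finite dimensions, Coman, Levenberg and Poletsky [CLP] constructed quasianalytic submanifolds meeting every analytic curve discretely.

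### 1.3 New results

Call $S\subset E$ **thin** if $S\subset\bigcup_{\mathbf e}S_{\mathbf e}$, where $\mathbf e$ runs over the monomials, each $S_{\mathbf e}$ is Borel for the product topology on coefficients, and
$$\dim_H\{t\in\mathbb C:\ p+t\mathbf e\in S_{\mathbf e}\}=0\qquad\text{for every }p\in E .$$

Translates and countable unions of thin sets are thin. By Fubini's theorem, a random element of $E$ whose coefficients are independent and have densities almost surely avoids a given thin set. Take the coefficients uniformly distributed in discs of radius $\delta$ about those of a given $p$. The random series is then within $O(\delta)$ of $p$ for $\|\cdot\|_{1/2}$. Hence **a countable union of thin sets has empty interior**.

Let $X,E$ be germ spaces and let $Z\subset X\times E$ be any subset. Call $(x,p)\in Z$ *critical* if some analytic function $g$ on an open neighbourhood $U$ of $(x,p)$ satisfies
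$$g|_{Z\cap U}=0,\qquad\partial_xg(x,p)=0,\qquad\partial_pg(x,p)\ne0 .$$
The **discriminant** $\Delta(Z)\subset E$ is the projection of the set of critical points. For a finite-dimensional complex submanifold $Z$ of a finite-dimensional product, it is the usual set of critical values of $Z\to E$.

**Theorem 1 (main theorem).** *Let $X=\mathcal O_1^k$ with $k\ge0$, and let $E$ be any germ space. For every $Z\subset X\times E$, the discriminant $\Delta(Z)$ is thin. In particular, a countable union of such discriminants has empty interior.*

**Corollary 2.** *Let $X=\mathcal O_1^k$.*

*(a) Every locally proper subset of $E$ is thin.*

*(b) (Transversality.) Let $G$ be an analytic map from an open subset of $X\times E$ to a locally convex space. Suppose $dG$ has dense range at every zero of $G$. Then, for $p$ outside a thin set, $\partial_xG$ has dense range at every zero of $G(\cdot,p)$.*

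*(c) (Sard.) Give $E$ any of the locally convex topologies of [T]. Let $F$ be an analytic map from an open subset of $X$ to $E$. Then $\{F(x):dF(x)\text{ does not have dense range}\}$ is thin.*

Part (a) contains Teyssier's Theorem A, and uses only the elementary case $k=0$. Part (c), for maps depending on finitely many coefficients, contains the theorem of [GT]. Theorem 1 is optimal in two ways.

**Theorem 3.** *Let $E=\mathcal O_m$.*

*(a) For $X=\mathcal O_2$, there is a set $Z$ defined by one cubic equation such that $\Delta(Z)$ has nonempty interior.*

*(b) Let $h$ be an increasing homeomorphism of $[0,1]$ with $t^\delta=O(h(t))$ for every $\delta>0$. For $X=\mathcal O_1$, there is a set $Z$ defined by one cubic equation such that $\Delta(Z)\supset\{p:p(0)\in C\}$, where $C$ has positive Hausdorff $h$-measure. This discriminant is not analytically meagre.*

Theorem 1 rests on the following result. A map between real Banach spaces is *real-analytic* if near each point $a$ it equals $\sum A_n(x-a,\dots,x-a)$, with $A_n$ bounded $n$-linear and $\sum\|A_n\|r^n<\infty$ for some $r>0$.

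**Theorem 4.** *Let $K$ be a compact subset of a real Banach space with $\omega(K)<1$. Put $\delta=48/\log(1/\omega(K))$, with $\delta=0$ if $\omega(K)=0$.*

*(a) Let $f$ and $G$ be real-analytic near $K$, with values in $\mathbb R$ and in an arbitrary Banach space $Y$. For every $M<\infty$,*
$$\overline{\dim}\,f\big(\{x\in K:\ G(x)=0,\ df(x)=\varphi\circ dG(x)\text{ for some }\varphi\in Y^*,\ \|\varphi\|\le M\}\big)\le\delta .$$

*(b) Let $F$ be real-analytic near $K$ with values in $\mathbb R^m$, and let $0\le\nu<m$. Then*
$$\overline{\dim}\,F(\{x\in K:\operatorname{rank}dF(x)\le\nu\})\le\nu+(m-\nu)\delta .$$

Thus Sard's theorem holds on $K$ for *all* real-analytic maps to *all* $\mathbb R^m$ as soon as $\omega(K)<e^{-48}$. Even for polynomials, this removes the dependence on $d$ and $m$ from the threshold of [LRT1]. Some threshold is necessary, by [LRT1, Theorem B]. The number 48 is not optimized, and I do not claim that it improves on $\log\beta_0(d,m)$ for small $d,m$.

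**Corollary 5.** *Let $\dot x=V(x,u)$ be a real-analytic control system on $\mathbb R^m$, with fixed initial point and controls $u\in L^\infty([0,1],\mathbb R^k)$. The endpoints of singular controls that are restrictions of entire functions form a set of Hausdorff dimension at most $m-1$.*

Here a singular control is a critical point of the endpoint map $u\mapsto x(1)$. This was known for Carnot groups [LRT1]. For smooth systems and unrestricted controls, the Sard property can fail [LRT2].

Finally, we obtain the optimal cardinality in Teyssier's theorem. A function is *flat* at a point if its whole Taylor series there vanishes.

**Theorem 6.** *Let $B\ne0$ be a separable real Banach space, and let $M_j>0$ satisfy $M_j^{1/j}\to\infty$. There is a smooth $2\pi$-periodic curve $\gamma:\mathbb R\to B$, with $\|\gamma^{(j)}\|\le j!M_j$ for all $j\geq0$, such that $g\circ\gamma$ is not flat at $t_0$ for any $t_0$ and any nonzero real-analytic germ $g$ at $\gamma(t_0)$.*

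**Corollary 7.** *There is a smooth closed curve in $\mathcal O_m$ whose translates and nonzero dilates meet every proper analytic set in a finite set. A union of fewer than $2^{\aleph_0}$ proper analytic sets has empty interior.*

The hyperplanes $\{p(0)=c\}$ show that $2^{\aleph_0}$ is optimal. If $\dim B\ge2$, the curve in Theorem 6 cannot be real-analytic, since two analytic germs of one variable always satisfy a nontrivial analytic relation.

**Method.** We follow Yomdin's strategy of counting near-critical values of polynomial approximations. Precision $q^{-D}$ requires about $D$ variables and degree $D$, so the ordinary Bézout bound $D^D$ is too large. Two further steps resolve this. Giving the $j$-th variable weight $j$ divides the bound by $D!$ and makes it exponential. A random linear map then compresses arbitrarily many equations to $D$ equations while keeping the Lagrange multipliers under control.

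## 2. Counting near-critical values

Give the variables $x_j$ positive integer weights $w_j$, so that $x^\alpha$ has weighted degree $\sum w_j\alpha_j$. Norms in this section are Euclidean.

**Lemma 8 (weighted Bézout).** *A system of $n$ polynomial equations in $n$ variables, of weighted degrees at most $d_1,\dots,d_n$, has at most $\prod d_i/\prod w_j$ nondegenerate complex solutions.*

*Proof.* There are finitely many such solutions. Translations do not increase weighted degrees, so we may assume that none has a zero coordinate. Substitute $x_j=y_j^{w_j}$. Each solution gives $\prod w_j$ nondegenerate solutions of a system of ordinary degrees at most $d_i$. Apply Bézout's theorem. ∎

The next lemma is a weighted form of Yomdin's quantitative Sard lemma [Y1]. Its proof uses a "talweg" curve, in the spirit of [DK].

**Lemma 9.** *Let $P$ be a real polynomial on $\mathbb R^n$ of weighted degree at most $d$, where $d$ is an integer and all $w_j\le d$. For $\eta>0$, let $A=\{x\in[-1,1]^n:|\nabla P(x)|\le\eta\}$. Then*
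$$\operatorname{Leb}P(A)\le10n^2\eta\prod_{j=1}^n\frac{2d}{w_j}.$$

*Proof.* Put $h_a(x)=|x-a|^2+\eta^{-2}|\nabla P(x)|^2$. By the finite-dimensional Sard theorem, choose $a$ with $|a|\le1$ such that $2a$ is a regular value of $(x,\lambda)\mapsto\nabla h_0(x)-\lambda\nabla P(x)$. Then
$$\Gamma=\{(x,\lambda)\in\mathbb R^{n+1}:\nabla h_a(x)=\lambda\nabla P(x)\}$$
is a smooth curve, possibly empty. Let $\Gamma'=\Gamma\cap\{h_a\le5n\}$.

On $A$ we have $h_a\le(\sqrt n+1)^2+1\le5n$. Let $t\in P(A)$ be a regular value of $P$. The proper function $h_a$ attains its minimum on $\{P=t\}$, and Lagrange's rule gives a point of $\Gamma'$ at which $P=t$. Almost every $t$ is regular, and $|\nabla P|\le\sqrt{5n}\,\eta$ on $\Gamma'$. The area formula therefore gives
$$\operatorname{Leb}P(A)\le\int_{\Gamma'}|dP|\le\sqrt{5n}\,\eta\sum_j\int_{\Gamma'}|dx_j|=\sqrt{5n}\,\eta\sum_j\int_{|c-a_j|\le\sqrt{5n}}\#\big(\Gamma'\cap\{x_j=c\}\big)\,dc .$$

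Almost every $c$ is a regular value of $x_j|_\Gamma$. For such $c$, the points counted are nondegenerate solutions of $\nabla h_a=\lambda\nabla P$, $x_j=c$. Give $\lambda$ weight $d$. The first $n$ equations have weighted degree at most $2d$, and the last has weighted degree at most $d$. By Lemma 8 there are at most $\prod_j(2d/w_j)$ such points. ∎

**Lemma 10.** *There is an absolute constant $C_0$ with the following property. Give $x_j$ weight $j$. Let $f,g_1,\dots,g_N$ be real polynomials in $x_1,\dots,x_D$ of weighted degree at most $D$. Suppose that $\varepsilon>0$ and $\xi^1,\dots,\xi^N\in[-1,1]^D$ satisfy*

1. *$|g_i(\xi^l)|\le\varepsilon$ for all $i,l$;*
2. *$|\nabla f(\xi^i)-\nabla g_i(\xi^i)|\le\varepsilon$ for all $i$;*
3. *$|f(\xi^i)-f(\xi^l)|\ge\varepsilon$ for $i\ne l$.*

*Then $N\le C_0e^{8D}$.*

*Proof.* We may assume $N\ge D$. Put $g=(g_1,\dots,g_N)^T$, and let $J_i$ be its $N\times D$ Jacobian matrix at $\xi^i$. Choose an $N\times D$ matrix $U_i$ with orthonormal columns whose range contains that of $J_i$. Thus $J_i=U_iU_i^TJ_i$.

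*Step 1: compressing the equations.* Let $\Pi$ be a $D\times N$ matrix of independent standard Gaussians. Each $\Pi U_i$ is then a standard Gaussian $D\times D$ matrix. The distance from one of its columns to the span of the others is distributed as the absolute value of a standard Gaussian. So it is less than $1/(4D)$ with probability at most $1/(4D)$. The reciprocals of these $D$ distances are the norms of the rows of $(\Pi U_i)^{-1}$. Hence, with probability at least $3/4$,
$$\|(\Pi U_i)^{-1}\|\le L:=4D^{3/2}.\tag{1}$$
Also $\mathbb E|\Pi g(\xi^i)|^2=D|g(\xi^i)|^2\le DN\varepsilon^2$. By Markov's inequality, with probability at least $3/4$,
$$L\,|\Pi g(\xi^i)|\le\sigma:=8D^2\sqrt N\,\varepsilon .\tag{2}$$
By averaging, we can fix $\Pi$ so that at least $N/2$ indices satisfy both (1) and (2). Call these indices good.

For good $i$, let $u_i^T$ be the $i$-th row of $U_i$, and put $y_i^T=L^{-1}u_i^T(\Pi U_i)^{-1}$. Then $|y_i|\le1$ and
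$$L\,y_i^T\Pi J_i=u_i^TU_i^TJ_i=\nabla g_i(\xi^i)^T.\tag{3}$$

*Step 2: a Lagrangian.* On $\mathbb R^D\times\mathbb R^D\times\mathbb R$, define
$$P(x,y,s)=f(x)-L\,y^T\Pi g(x)+2\sigma s .$$
Give each coordinate of $y$ weight $D$, and give $s$ weight $2D$. Then $P$ has weighted degree at most $2D$.

Let $i$ be good and $|s|\le1$. By hypothesis 2 and by (2) and (3),
$$|\nabla P(\xi^i,y_i,s)|\le\varepsilon+\sigma+2\sigma\le4\sigma .$$
As $s$ varies, $P(\xi^i,y_i,s)$ covers an interval of radius $2\sigma$ whose centre is within $\sigma$ of $f(\xi^i)$. This interval contains the open interval of length $\varepsilon$ centred at $f(\xi^i)$. These smaller intervals are disjoint by hypothesis 3.

Lemma 9, with $n=2D+1$, $d=2D$ and $\eta=4\sigma$, now gives
$$\frac{N\varepsilon}2\le10(2D+1)^2\cdot4\sigma\cdot\frac{(4D)^D}{D!}\cdot4^D\cdot2 .$$
Since $D^D/D!\le e^D$, we get $\sqrt N\le CD^4(16e)^D$ with $C$ absolute. Finally, $16e<e^4$. ∎

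## 3. Proof of Theorem 4

We prove a uniform version of part (a).

**Proposition 11.** *Let $K,f,G,M$ be as in Theorem 4(a), and let $1<q<1/\omega(K)$. For $y\in Y$ and $0<\varepsilon<1$, put*
$$\Sigma(y,\varepsilon)=\{x\in K:\ \|G(x)-y\|\le\varepsilon,\ df(x)=\varphi\circ dG(x)\text{ for some }\|\varphi\|\le M\}.$$
*Then $f(\Sigma(y,\varepsilon))$ can be covered by $C\varepsilon^{-48/\log q}$ intervals of length $\varepsilon$, with $C$ independent of $y$ and $\varepsilon$.*

*Proof.* Steps 1 and 2 follow a construction of Cohen and DeVore [CD]. Choose $q<q_1<1/\omega(K)$. Put $\rho=q^{1/6}$, and choose $\rho<\rho_1<q_1^{1/6}$. Let $Q=\prod_{j\ge1}[-1,1]$.

*Step 1: coordinates.* For $l\ge0$, choose a subspace $V_l$ of dimension at most $2^l$ such that every $x\in K$ has an approximant $x_l\in V_l$ with $\|x-x_l\|\le Cq_1^{-2^l}$. Put $V_{-1}=0$ and $x_{-1}=0$. Then $x=\sum_{l\ge0}(x_l-x_{l-1})$. The $l$-th term has norm at most $\beta_l=C'q_1^{-2^{l-1}}$. It lies in $V_l+V_{l-1}$, which has dimension at most $3\cdot2^{l-1}$.

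Take an Auerbach basis of $V_l+V_{l-1}$, that is, a basis of unit vectors whose coordinate forms have norm one, and multiply it by $\beta_l$. List all these vectors, in order of increasing $l$, as $v_1,v_2,\dots$, padding with zeros if the list is finite. Those from level $l$ have index $j\le6\cdot2^{l-1}$. Therefore
$$\|v_j\|\le C'q_1^{-j/6},\qquad K\subset T(Q),\quad\text{where } T(\xi)=\sum\xi_jv_j .$$
In particular, $\sum\rho_1^j\|v_j\|<\infty$.

*Step 2: localization.* Let $\xi^0\in T^{-1}(K)$ and $a=T(\xi^0)$. Choose $r>0$ such that the expansions of $f$ and $G$ at $a$ are valid on the ball of radius $r$ and satisfy $\sum\|A_n\|r^n<\infty$. Put $v_j'=\kappa v_j$ for $j\le J$ and $v_j'=2v_j$ for $j>J$. For $J$ large and then $\kappa>0$ small, we have $\sum\rho_1^j\|v_j'\|<r$.

The map $T$ sends the neighbourhood $\{|\xi_j-\xi^0_j|<\kappa,\ j\le J\}$ of $\xi^0$ in $Q$ into
$$K'=\Big\{a+\sum\xi_jv_j':\ \xi\in Q\Big\}.$$
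Since $T^{-1}(K)$ is compact, finitely many such sets cover $K$. It suffices to treat $\Sigma(y,\varepsilon)\cap K'$ for one of them.

*Step 3: truncation.* Substituting in the multilinear expansions gives
$$f\Big(a+\sum\xi_jv'_j\Big)=\sum_\alpha f_\alpha\xi^\alpha,\qquad G\Big(a+\sum\xi_jv'_j\Big)=\sum_\alpha G_\alpha\xi^\alpha .$$
With $w(\alpha)=\sum j\alpha_j$, we have
$$\sum_\alpha\|G_\alpha\|\rho_1^{w(\alpha)}\le\sum_n\|A_n\|\Big(\sum_j\rho_1^j\|v_j'\|\Big)^n<\infty,$$
and likewise for $f$.

Let $f^D$ and $G^D$ be the sums of the terms with $w(\alpha)\le D$. They are polynomials in $\xi_1,\dots,\xi_D$. Since $|\alpha|\le w(\alpha)$ and $\rho<\rho_1$, we have on $Q$
$$\|G-G^D\|+\sum_j\|\partial_{\xi_j}(G-G^D)\|\le\sum_{w(\alpha)>D}(1+|\alpha|)\|G_\alpha\|\le C_1\rho^{-D}.\tag{4}$$
The same bound holds for $f$.

*Step 4: counting.* Take $D=\lceil\log(1/\varepsilon)/\log\rho\rceil$, so that $\rho^{-D}\le\varepsilon$. Put $\varepsilon'=(1+M)(1+C_1)\varepsilon$. Suppose that $N$ points of $\Sigma(y,\varepsilon)\cap K'$ have $3\varepsilon'$-separated values of $f$. Choose parameters $\xi^i\in Q$ and multipliers $\varphi_i$ for them, and set
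$$g_i=\varphi_i(G^D-y).$$
By (4), the polynomials $f^D,g_1,\dots,g_N$ and the first $D$ coordinates of the $\xi^i$ satisfy the hypotheses of Lemma 10 with $\varepsilon'$ in place of $\varepsilon$. Hence
$$N\le C_0e^{8D}\le C_0e^8\varepsilon^{-48/\log q}.$$
A maximal separated family gives the required covering. ∎

*Proof of Theorem 4.* For (a), take $y=0$ and let $q\uparrow1/\omega(K)$.

For (b), suppose $\operatorname{rank}dF(x)\le\nu$. Among $dF_1(x),\dots,dF_m(x)$, choose a basis of their span with maximal volume. By Cramer's rule, the other rows are combinations of this basis with coefficients in $[-1,1]$. Enlarge its index set to a set $I$ of size $\nu$. There are finitely many possible $I$, so we may fix one and consider only the corresponding points $x$.

Put $G=(F_j)_{j\in I}$, with the maximum norm, and $M=\nu$. Cover $G(K)$ by $O(\varepsilon^{-\nu})$ balls of radius $\varepsilon$. For each centre $y$, apply Proposition 11 to each $f=F_i$ with $i\notin I$. This covers the values under consideration by $O(\varepsilon^{-\nu-48(m-\nu)/\log q})$ cubes of side $2\varepsilon$. Let $q\uparrow1/\omega(K)$. ∎

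*Proof of Corollary 5.* The endpoint map is real-analytic on an open subset of $L^\infty$, by the analytic implicit function theorem applied to the integral equation. For $R>1$, the set
$$\Big\{\sum u_jt^j:\ \sum|u_j|R^j\le n\Big\}$$
is compact in $L^\infty$, and truncation shows that it has $\omega\le R^{-1/k}$. Its intersection with the domain of the endpoint map is a countable union of compact sets. As $n$ varies, these sets contain all admissible entire controls. Theorem 4(b) bounds the Hausdorff dimension by $m-1+48k/\log R$. Let $R\to\infty$. ∎

## 4. Proof of the main theorem

Write $H=X\times E$, and let $\pi:H\to E$ be the projection. For a monomial $\mathbf e\in E$, let $Z_{\mathbf e}$ be the set of critical points at which $g$ can be chosen with $\partial_{\mathbf e}g=1$. Monomials span a dense subspace of each $E_r$, so
$$\Delta(Z)=\bigcup_{\mathbf e}\pi(Z_{\mathbf e}).$$
Fix $\mathbf e$ and $\theta\in(0,1)$.

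*Step 1: a countable cover by compact sets.* For an integer $n\ge1$, put $r=1/n$ and $s=\theta r$. Let $T_n$ be the closed ball of radius $n$ about $0$ in $H_r$. It is compact in $H_s$, and $\bigcup_nT_n=H$.

Let $W$ be an open ball in $H_s$ with rational radius and with centre in a fixed countable dense set. Let $W'$ be the concentric closed ball of half the radius. For an integer $b\ge1$, let $\mathcal G$ be the family of all holomorphic functions on $W$ that are bounded by $b$ and vanish on $Z\cap W$. Define $\mathcal C=\mathcal C(n,W,b)$ to be the set of $\zeta\in T_n\cap W'$ such that

* every $g\in\mathcal G$ vanishes at $\zeta$, and
* some $g\in\mathcal G$ has $\partial_xg(\zeta)=0$ and $\partial_{\mathbf e}g(\zeta)=1$.

Holomorphic functions are locally bounded, so these countably many sets cover $Z_{\mathbf e}$.

Each $\mathcal C$ is compact in $H_s$. Indeed, let $\zeta_i\in\mathcal C$ converge to $\zeta$, and let $g_i$ witness the second condition at $\zeta_i$. By Cauchy's estimates, $\mathcal G$ is locally equicontinuous. Since $H_s$ is separable, a subsequence of $(g_i)$ converges uniformly on compact sets to some $g\in\mathcal G$. Along it, Cauchy's formula gives $dg_i(\zeta_i)v\to dg(\zeta)v$ for every $v\in H_s$. The first condition is closed, so $\zeta\in\mathcal C$.

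*Step 2: slices.* Fix $p\in E$, and put
$$K=\{(x,t):(x,p+t\mathbf e)\in\mathcal C\}.$$
If $K$ is nonempty, then $p\in E_r$. The set $K$ is compact in $X_s\times\mathbb C$, and $\|x\|_r\le n$ on it.

Discarding the terms of $x$ of degree at least $j$ changes $x$ by at most $n\theta^j$ in $X_s$. Because $x$ consists of $k$ series in *one* variable, the truncated pairs $(x,t)$ lie in a space of real dimension $2kj+2$. Hence
$$\omega(K)\le\theta^{1/(2k+1)}.$$

Near $K$, define
$$G(x,t)=\big(g(x,p+t\mathbf e)\big)_{g\in\mathcal G}\in\ell^\infty(\mathcal G).$$
This map is real-analytic, because the Cauchy estimates for the multilinear Taylor coefficients are uniform in $g$. At each point of $K$ we have $G=0$, and $dt$ is the differential of one coordinate of $G$.

Theorem 4(a) therefore applies with $M=1$ to $f=\operatorname{Re}t$ and to $f=\operatorname{Im}t$. Upper box dimension is subadditive on products, so
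$$\overline{\dim}\,\{t:p+t\mathbf e\in\pi(\mathcal C)\}\le\frac{96(2k+1)}{\log(1/\theta)}.\tag{5}$$

*Step 3: letting $\theta\to0$.* Let $S_{\mathbf e,\theta}$ be the union of the countably many compact sets $\pi(\mathcal C)$. It is Borel and contains $\pi(Z_{\mathbf e})$. The Hausdorff dimension of each of its slices in direction $\mathbf e$ is at most the right side of (5). Hence
$$S_{\mathbf e}=\bigcap_{j\ge2}S_{\mathbf e,1/j}$$
is a Borel set containing $\pi(Z_{\mathbf e})$, and all its slices in direction $\mathbf e$ have Hausdorff dimension zero. This proves Theorem 1. ∎

*Proof of Corollary 2.* (a) Let $Z$ be locally proper. For $p\in Z$, let $n(p)\ge1$ be the least order at $p$ of an analytic function vanishing on $Z$ near $p$. Put $Z_n=\{p\in Z:n(p)=n\}$.

Let $p\in Z_n$. Take $g$, analytic on an open set $U\ni p$ and zero on $Z\cap U$, with order $n$ at $p$. By minimality, $g$ has order at least $n$ at every point of $Z_n\cap U$. So all its derivatives of order $n-1$ along monomials vanish on $Z_n\cap U$. One of them has nonzero differential at $p$. Thus $Z_n=\Delta(Z_n)$ with $k=0$, and $Z=\bigcup_nZ_n$ is thin.

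(b) Suppose $G(x,p)=0$ and $\partial_x(\varphi\circ G)(x,p)=0$ for some $\varphi\ne0$. By hypothesis, $\partial_p(\varphi\circ G)(x,p)\ne0$. So $p\in\Delta(G^{-1}(0))$.

(c) Apply (b) to $G(x,p)=p-F(x)$. ∎

## 5. Proof of Theorem 3

We adapt Kupka's cubic [Ku]. Order the monomials of $X$ by nondecreasing degree as $z^{\alpha_0},z^{\alpha_1},\dots$, and write $x=\sum x_nz^{\alpha_n}$. For a sequence $(a_n)$ to be chosen, put
$$F(x)=\sum_{n\geq0}a_n(3x_n^2-2x_n^3),\qquad Z=\{(x,p):p(0)=F(x)\}.$$
Every series with coefficients in $\{0,1\}$ converges and is a critical point of $F$. So, whenever $F$ is analytic,
$$\Delta(Z)\supset\{p:p(0)\in C\},\qquad C=\Big\{\sum\epsilon_na_n:\ \epsilon_n\in\{0,1\}\Big\}.$$

**(a)** Take $a_{2j}=2^{-j}$ and $a_{2j+1}=i2^{-j}$. In two variables $n\ge|\alpha_n|^2/2$, so $\sum|a_n|(\alpha_n!)^3<\infty$. Thus $F$ is a continuous polynomial even for the norm $\sum|x_n|/\alpha_n!$. Here $C$ is the square $[0,2]+i[0,2]$, so $\Delta(Z)$ has nonempty interior.

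**(b)** Put $\tau_n=h^{-1}(2^{-n})$. The hypothesis on $h$ gives $\tau_n^{1/n}\to0$. Set
$$a_n=2\cdot3^{-n}\max_{j\ge n}3^j\tau_j .$$
Then $a_n^{1/n}\to0$, so $F$ is a continuous polynomial on every $X_r$. Also $a_{n+1}\le a_n/3$ and $a_n\ge2\tau_n$.

Two points of $C$ whose digits first differ at an index $j\le n$ are at distance at least $a_j/2\ge\tau_n$. So a set with diameter $d\in[\tau_{n+1},\tau_n)$ has mass at most $2^{-n-1}\le h(d)$ for the coin-tossing measure on $C$. By the mass distribution principle, $C$ has positive $h$-measure. In particular, it is uncountable.

Suppose $\{p:p(0)\in C\}$ were analytically meagre. By Lindelöf's theorem, its intersection with $E_1$ would be covered by countably many zero sets of nonzero holomorphic functions on open balls of $E_1$. These zero sets are nowhere dense. By Baire's theorem, there is $p\in E_1$ such that $p+t$ avoids all of them for every constant $t\in\mathbb Q+i\mathbb Q$. The line $p+\mathbb C$ meets each ball in a convex open set, so it meets each zero set in a countable set. This contradicts the uncountability of $C$. ∎

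With $a_n=3^{-n^2}$, the set $C$ is still uncountable and $F$ is continuous for the factorial topology on $\mathcal O_1$. So Theorem 1 is strictly stronger than Theorem A of [T] for that topology as well.

## 6. The universal curve

### Proof of Theorem 6

Choose unit vectors $v_1,v_2,\ldots\in B$ such that those occurring infinitely often span a dense subspace. Put $n_0=\lambda_0=2$ and $c_0=e^{-4}$. For $k\ge1$, define
$$m_k=\lambda_{k-1}^k,\qquad\lambda_k=n_km_k,\qquad c_k=e^{-2n_k},$$
where the integer $n_k\ge n_{k-1}+2$ is so large that
$$c_k\lambda_k^{n_{k-1}}\le2^{-k}c_{k-1}\qquad\text{and}\qquad e^{-n_k}m_k^j\le2^{-k}M_j\quad\text{for all }j\ge0.\tag{6}$$
The second condition can be met because $M_j^{1/j}\to\infty$. Since $n_{k-1}\ge2k$, the first gives
$$c_k\lambda_k^{2k}\le2^{-k}.\tag{7}$$

Set
$$\gamma(t)=\sum_{k\ge1}c_k\cos(\lambda_kt)\,v_k .$$
From $n^j\le j!e^n$ and (6) we get $c_k\lambda_k^j\le2^{-k}j!M_j$. This proves smoothness and the derivative bounds.

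**Claim.** *Suppose $g\circ\gamma$ is flat at $t_0$, and $v$ occurs infinitely often among the $v_k$. Then $(\partial_vg)\circ\gamma$ is flat at $t_0$.*

The claim implies the theorem. By induction, all iterated derivatives of $g$ along such vectors vanish at $\gamma(t_0)$. By density, $g$ is the zero germ.

To prove the claim, suppose instead that the Taylor series of $(\partial_vg)\circ\gamma$ at $t_0$ begins with $a(t-t_0)^\mu$, where $a\ne0$ and $\mu\ge0$. Extend $g$ holomorphically to a ball about $\gamma(t_0)$ in the complexification of $B$, on which its derivatives up to order $\mu+2$ are bounded.

Let $k\to\infty$ through indices with $v_k=v$. Write $n,m,\lambda$ for $n_k,m_k,\lambda_k$. Implied constants below do not depend on $k$. Put
$$\psi(t)=\sum_{j<k}c_j\cos(\lambda_jt)v_j,\qquad\tau=t_0+s/m,\qquad R=m/\lambda_{k-1}=\lambda_{k-1}^{k-1}.$$

*Low frequencies.* For complex $|s|\le R$ we have $|\tau-t_0|\le1/\lambda_{k-1}$, and hence $\|\psi'(\tau)\|\le e$ by (7). So $\psi(\tau)\to\gamma(t_0)$ uniformly. The functions
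$$A(s)=g(\psi(\tau)),\qquad\Phi(s)=\partial_vg(\psi(\tau))=\sum_jb_js^j$$
are therefore holomorphic and uniformly bounded on $|s|\le R$.

By (7), for large $k$ we have $\|\gamma-\psi\|_{C^\mu(\mathbb R)}=O(\lambda^{-k})=o(m^{-\mu})$. Comparing $\mu$-jets at $t_0$ gives $b_\mu=(a+o(1))m^{-\mu}$ and $b_j=o(m^{-\mu})$ for $j<\mu$. Cauchy's estimates give $\sum_{j>\mu}|b_j|=O(R^{-\mu-1})=o(m^{-\mu})$. Thus
$$b_\mu=(a+o(1))m^{-\mu},\qquad\sum_{j\ne\mu}|b_j|=o(m^{-\mu}).\tag{8}$$

*High frequencies.* Let $T$ be the Taylor polynomial of degree $n$ at $t_0$ of $\sum_{j>k}c_j\cos(\lambda_jt)v_j$. For $|s|\le1$, condition (6) gives
$$\|T(\tau)\|\le e\sum_{j>k}c_j\lambda_j^n\le e\,c_k .$$

*The $k$-th frequency.* Put $\vartheta=\lambda t_0$. On $|s|\le1$ we have $|c_k\cos(\vartheta+ns)|\le e^{-n}$. So the function
$$\Psi(s)=g\big(\psi(\tau)+c_k\cos(\vartheta+ns)v+T(\tau)\big)$$
is holomorphic there. It has the same $n$-jet at $0$ as $g(\gamma(t_0+s/m))$, namely zero. Taylor's formula gives, uniformly on $|s|\le1$,
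$$\Psi(s)=A(s)+e^{-2n}\cos(\vartheta+ns)\Phi(s)+O(e^{-2n}).\tag{9}$$

Choose $\nu\in\{n-1,n\}$ with $|\cos(\vartheta+(\nu-\mu)\pi/2)|\ge1/\sqrt2$. The coefficient of $s^\nu$ in $\cos(\vartheta+ns)\Phi(s)$ is
$$\kappa=\sum_{j\le\nu}b_j\,\frac{n^{\nu-j}}{(\nu-j)!}\,\cos\big(\vartheta+(\nu-j)\pi/2\big).$$
Every factor $n^l/l!$ is at most $n^n/n!$. For $l=\nu-\mu$, the ratio of the two tends to $1$. By (8), for large $k$,
$$|\kappa|\ge\frac{|a|}2\,m^{-\mu}\frac{n^n}{n!}\ge\frac{|a|}{2e}\cdot\frac{e^n}{nm^\mu}.$$

On the other hand, the coefficient of $s^\nu$ is zero in $\Psi$, and is $O(R^{-\nu})=O(e^{-2n})$ in $A$. Cauchy's estimate applied to the remainder in (9) then gives $\kappa=O(1)$. Hence $e^n=O(nm^\mu)=O(\lambda^{\mu+1})$. But (7) gives $e^n\ge\lambda^k$, a contradiction as $k\to\infty$. ∎

### Proof of Corollary 7

Let $E=\mathcal O_m$, and apply Theorem 6 to $B=E_1$ viewed as a real space. Let $Z$ be a proper analytic set, $p\in E$ and $c\ne0$.

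Suppose $p+c\gamma(t_0)\in Z$. Take a function $g$ of finite order at this point that vanishes on $Z$ nearby. The map $v\mapsto g(p+cv)$ is a nonzero holomorphic germ at $\gamma(t_0)$ in $E_1$. Theorem 6, applied to its real or imaginary part, shows that $t_0$ is isolated in
$$\{t:p+c\gamma(t)\in Z\}.$$
This set is closed and periodic, so it is finite modulo $2\pi$.

Every nonempty open set $U$ contains a curve $p+c\gamma$: take $p\in U$ and $c$ small. Fewer than $2^{\aleph_0}$ proper analytic sets exclude fewer than $2^{\aleph_0}$ values of $t$. So they do not cover $U$. ∎
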